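\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Real eigenvalues of a product of two random matrices,\\
optimal entanglement, and a disc inside a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of two independent real Gaussian $2\times2$ matrices is known
to have real eigenvalues with probability $\pi/4$. Here this is proved
without evaluating an integral or a Jacobian. After completing a square and
applying Archimedes' theorem on the sphere, the event in question becomes
that of a uniformly random point of a square falling in the inscribed disc.
The probability $1/\sqrt2$ for a single matrix is the fraction of the
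diagonal of the square that lies in the same disc. It follows that a
fraction $(\pi-2)/4$ of pairs of real two-qubit states are optimal for the
concurrence.
\end{abstract}

\maketitle

Products of random matrices have long been studied for their growth rates,
which govern localization and chaos \cite{BL}. A more recent question is
how many of their eigenvalues are real. Call a matrix Gaussian if its
entries are independent real $N(0,1)$ variables, and let $p^{(K)}_{n,k}$ be
the probability that a product of $K$ independent Gaussian $n\times n$
matrices has exactly $k$ real eigenvalues. For one matrix Edelman \cite{Ed}
found $p^{(1)}_{n,n}=2^{-n(n-1)/4}$, so that $p^{(1)}_{2,2}=1/\sqrt2$. For
two, Lakshminarayan \cite{La} proved that
\begin{equation}\label{main}
p^{(2)}_{2,2}=\frac{\pi}{4}.
\end{equation}
He also observed numerically that $p^{(K)}_{n,n}\to1$ as $K\to\infty$. That
limit was later derived by Forrester \cite{Fo} and is not pursued here.

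Several routes to Eq.~(\ref{main}) are known. The original one expresses
the probability through two ${}_3F_2$ series and sums them by
hypergeometric identities. Forrester \cite{Fo} starts from the Jacobian of
a generalized Schur decomposition and reduces the problem to Gaussian
integrals. The shortest earlier route that we know uses the fact that the
adjugate of a Gaussian $2\times2$ matrix is Gaussian, so that $AB$ may be
replaced by $AB^{-1}$. A formula of Edelman, Kostlan and Shub \cite{EKS}
then gives $\pi/2$ for the mean number of real roots of $\det(A-\lambda B)$,
and this mean is twice the probability sought. Bergqvist \cite{Be} used the
same formula for the ranks of $2\times2\times2$ tensors. The work in this
route lies in the mean count, which calls for a Jacobian, the Kac--Rice
formula, or Crofton's formula together with the area of the torus of
singular matrices in $S^3$.

The proof given below needs none of these. It shows that Eq.~(\ref{main})
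is the ratio of the area of a disc to that of the square around it. Besides
the rotational invariance of the normal distribution, it uses only
Archimedes' theorem \cite{Ar} that a zone of a sphere has area proportional
to its height. In probabilistic terms, {\it if $\bu$ is uniform on the unit
sphere $S^2$ and $\mathbf e$ is a fixed unit vector, then
$\mathbf e\cdot\bu$ is uniform on $[-1,1]$.} The proof occupies the three
paragraphs after Eq.~(\ref{frac}), and does not depend on the application
to entanglement, which is described first.

Two pure states $|\phi_1\rangle,|\phi_2\rangle$ of two qubits are called
co-optimal if the concurrence \cite{Wo} of every mixture of them equals the
correspondingly weighted mean of their concurrences. Let the states be real
in the standard basis, independent, and uniform on $S^3$, and put
$r_{ij}=\langle\phi_i|\sigma_y\otimes\sigma_y|\phi_j\rangle$. Shuddhodan,
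Ramkarthik and Lakshminarayan \cite{SRL} showed that, apart from boundary
cases of probability zero, the pair is co-optimal exactly when
\begin{equation}\label{crit}
r_{11}r_{22}>0\quad\text{and}\quad r_{12}^2-r_{11}r_{22}>0 .
\end{equation}
They found numerically that the fraction $\langle f\rangle$ of such pairs
is $(\pi-2)/4$, and this was confirmed in \cite{La} by relating it to
Eq.~(\ref{main}).

To see the relation, arrange the coefficients of $|\phi_i\rangle$ in a
$2\times2$ matrix $M_i$. The conditions (\ref{crit}) are unaffected by
rescaling the states, so $M_1$ and $M_2$ may be taken Gaussian. The
adjugate only permutes entries and changes signs, so $N=M_1\adj M_2$ is a
product of two independent Gaussian matrices. Writing out
$\sigma_y\otimes\sigma_y$ gives $r_{ij}=-\tr(M_i\adj M_j)$, and hence
\[
r_{11}r_{22}=4\det N,\qquad r_{12}=-\tr N .
\]
Thus (\ref{crit}) says that $N$ has positive determinant and distinct real
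eigenvalues. Repeated eigenvalues have probability zero. A negative
determinant forces real eigenvalues, and has probability $1/2$, as is seen
by exchanging the rows of $M_1$. Therefore
\begin{equation}\label{frac}
\langle f\rangle=p^{(2)}_{2,2}-\tfrac12 .
\end{equation}

We now prove Eq.~(\ref{main}). For independent Gaussian $A$ and $B$, the
eigenvalues of $AB$ are real exactly when
$\Delta=(\tr AB)^2-4\det A\det B\ge0$. Identify $\mathbb R^2$ with
$\mathbb C$. Then $A$ acts as $\zeta\mapsto\alpha\zeta+\beta\bar\zeta$,
where
\begin{align*}
2\alpha&=(A_{11}+A_{22})+i(A_{21}-A_{12}),\\
2\beta&=(A_{11}-A_{22})+i(A_{21}+A_{12}),
\end{align*}
so that $\tr A=2\operatorname{Re}\alpha$ and
$\det A=|\alpha|^2-|\beta|^2$. Let $B$ act as
$\zeta\mapsto\gamma\zeta+\delta\bar\zeta$. Composing the two maps gives
$\tr AB=2\operatorname{Re}(\alpha\gamma+\beta\bar\delta)$. The real and
imaginary parts of $\alpha,\beta,\gamma,\delta$ are independent
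$N(0,\frac12)$ variables. Write
\[
\alpha=re^{i\varphi},\quad \beta=se^{i\psi},\quad
e^{i\varphi}\gamma=a+iz,\quad e^{i\psi}\bar\delta=b+iy ,
\]
with $r,s\ge0$. For every fixed $A$, rotational invariance shows that
$a,b,y,z$ are again independent $N(0,\frac12)$ variables, and
\begin{align}
\Delta/4&=(ra+sb)^2-(r^2-s^2)(a^2+z^2-b^2-y^2)\nonumber\\
&=(sa+rb)^2+(r^2-s^2)(y^2-z^2)\nonumber\\
&=(r^2+s^2)\left[x^2+c\,(y^2-z^2)\right],\label{disc}
\end{align}
where
\[
x=\frac{sa+rb}{\sqrt{r^2+s^2}},\qquad c=\frac{r^2-s^2}{r^2+s^2}.
\]
Whatever $A\neq0$ is, $x,y,z$ are independent $N(0,\frac12)$ variables, so
they are independent of $c$. Moreover $r^2$ and $s^2$ are independent
exponential variables, whose joint density is constant along each segment
$r^2+s^2=\text{const}$. Hence $c$ is uniform on $[-1,1]$.

The bracket in Eq.~(\ref{disc}) also arises on a sphere. Let $\bu,\bv$ be
uniform on $S^2$, let $\bg\in\mathbb R^3$ have independent $N(0,\frac12)$
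components, and let the three vectors be independent. By Archimedes'
theorem $c=\bu\cdot\bv$ is uniform on $[-1,1]$. The vectors $\bu\pm\bv$ are
orthogonal and have squared lengths $2(1\pm c)$. Let $x,y,z$ be the
components of $\bg$ along $\bu\times\bv$, $\bu-\bv$ and $\bu+\bv$
respectively. For fixed $\bu\ne\pm\bv$ these are independent $N(0,\frac12)$
variables, so $(c,x,y,z)$ has exactly the distribution found above. Now
\begin{align*}
(\bg\cdot\bu)^2+(\bg\cdot\bv)^2
&=\tfrac12[\bg\cdot(\bu+\bv)]^2+\tfrac12[\bg\cdot(\bu-\bv)]^2\\
&=(1+c)z^2+(1-c)y^2 .
\end{align*}
Subtracting this from $|\bg|^2=x^2+y^2+z^2$ gives
\begin{equation}\label{key}
x^2+c\,(y^2-z^2)=|\bg|^2\,(1-U^2-V^2),
\end{equation}
where $U=\bg\cdot\bu/|\bg|$ and $V=\bg\cdot\bv/|\bg|$.

Finally, hold $\bg$ fixed instead of $\bu$ and $\bv$. Then $U$ and $V$ are
the heights of two independent uniform points of the sphere, measured along
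a fixed axis. By Archimedes' theorem, $(U,V)$ is uniform in the square
$[-1,1]^2$. Equations (\ref{disc}) and (\ref{key}) therefore give
\[
p^{(2)}_{2,2}=\Prob\,(U^2+V^2\le1)=\frac{\pi}{4},
\]
which completes the proof. With Eq.~(\ref{frac}) it follows that
$\langle f\rangle=(\pi-2)/4$.

The first of these three steps is a form of the reduction in \cite{La},
where Eq.~(\ref{disc}) is reached, in other variables, by a singular value
decomposition. The uniformity of $c$ corresponds to the measure
$2\cos2\theta\,d\theta$ used there, with $|c|=\sin2\theta$, and it also
appears in the theory of random triangles \cite{ES}. The complex
coordinates are standard, and amount to the split-quaternion description of
$2\times2$ matrices (see for instance \cite{Ip}). The step that we have not
found elsewhere is the use of Eq.~(\ref{key}), which replaces all of the
integration. It was suggested by the classical description of an oriented
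plane in $\mathbb R^4$ by two points of $S^2$, recalled in \cite{Ta}.

The same picture covers a fixed first factor $A\ne0$, for which
Eq.~(\ref{disc}) holds with $c=2\det A/\tr(AA^T)$. If $A$ is the identity,
then $c=1$, which corresponds to $\bu=\bv$. The point $(U,V)$ is then
uniform on the diagonal of the square, and
\[
p^{(1)}_{2,2}=\Prob\,(2U^2\le1)=\frac1{\sqrt2}.
\]
For general $c$, let $h=x/\sqrt{x^2+y^2+z^2}$. This is uniform on $[-1,1]$
and independent of the uniform polar angle $\chi$ of $(y,z)$. The bracket
in Eq.~(\ref{disc}) has the sign of $h^2+(1-h^2)\,c\cos2\chi$, and
$c\cos2\chi$ is distributed as $-|c|\sin\phi$ with $\phi$ uniform on
$[0,2\pi)$. The eigenvalues are thus non-real exactly when $0<\phi<\pi$ and
$h^2<|c|\sin\phi/(1+|c|\sin\phi)$. The probability that they are real is
therefore
\begin{equation}\label{fixed}
p(c)=1-\frac1{2\pi}\int_0^\pi
\sqrt{\frac{|c|\sin\phi}{1+|c|\sin\phi}}\;d\phi ,
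\end{equation}
which is the formula for $p_\theta$ in \cite{La}. Since
$|r_{11}|=2|\det M_1|$ is the concurrence of a normalized real state, the
argument for Eq.~(\ref{frac}) shows that a given real state of concurrence
$|c|>0$ is co-optimal with a fraction $p(c)-\frac12$ of all real states.

In summary, the reality of the eigenvalues of a product of two Gaussian
$2\times2$ matrices has been reduced to the inequality $U^2+V^2\le1$ for
the heights of two random points on a sphere. Independent points give the
value $\pi/4$, and with it the fraction $(\pi-2)/4$ of co-optimal pairs.
Coincident points give the value $1/\sqrt2$ for a single matrix. The
increase from one factor to two thus reflects the fact that the inscribed
disc covers a larger share of the square than of its diagonal. It would be
interesting to know whether the exact values for two factors in higher
dimensions, such as $p^{(2)}_{3,3}=5\pi/32$ listed in \cite{Fo}, have a
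similar geometric reading.

\end{document}
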